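# UPPER AND LOWER FUNCTIONS OF ADDITIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $X$ be an additive process in $\mathbb R^d$, let $X_t^*=\sup_{s\le t}|X_s|$, and let $f$ be any positive nondecreasing function with $f(0+)=0$. From the characteristics of $X$ we define two numbers $\underline c(f),\overline c(f)\in[0,\infty]$ such that

$$\liminf_{t\to0}\frac{X_t^*}{f(t)}\asymp\underline c(f),\qquad \limsup_{t\to0}\frac{X_t^*}{f(t)}\asymp\overline c(f)\qquad\text{a.s.,}$$

with constants depending only on $d$. No further assumption is made on $X$. The choice $f=u^{1/\eta}$ closes both gaps in Yang's growth theorem, for every function $u$. Yang also asked whether a deterministic time change always yields finite positive growth indices. We show that it does not, and we find all Lévy processes for which it does.

**1. Introduction.** An additive process in $\mathbb R^d$ starts at $0$, has independent increments and rcll paths, and is continuous in probability. For Lévy processes, the powers of $t$ that bound $X_t^*$ near $0$ were found by Blumenthal and Getoor [5] and Pruitt [15]. For an additive process, Yang [17] constructed from the characteristics a function $u$ and indices $\delta_2\le\delta_1$, $\beta_1\le\beta_2$ such that a.s.

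$$\liminf_{t\to0}\frac{X_t^*}{u(t)^{1/\eta}}=\begin{cases}0,&\eta>\delta_1,\\ \infty,&\eta<\delta_2,\end{cases}\qquad \limsup_{t\to0}\frac{X_t^*}{u(t)^{1/\eta}}=\begin{cases}0,&\eta>\beta_2,\\ \infty,&\eta<\beta_1.\end{cases}\tag{1.1}$$

He proved $\delta_1=\delta_2$ and $\beta_1=\beta_2$ under additional hypotheses, such as quasiconvexity. Critical exponents always exist by the zero–one law. The difficulty is to read them from the characteristics.

We do this at a finer scale than that of powers. For every additive process and every $f$ as above, we show that a.s.

$$\frac{\underline c(f)}{14}\le\liminf_{t\to0}\frac{X_t^*}{f(t)}\le402d\,\underline c(f),\qquad \frac{\overline c(f)}{2}\le\limsup_{t\to0}\frac{X_t^*}{f(t)}\le108d^{3/2}\,\overline c(f).\tag{1.2}$$

Here $\underline c(f)$ is the threshold of a capacity test and $\overline c(f)$ is the threshold of a series test. Thus the tests decide in every case whether each limit is zero, finite and positive, or infinite. In particular, they give (1.1) with $\delta_1=\delta_2$ and $\beta_1=\beta_2$ for every $u$.

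The main open problem of [17] is whether there are functions $v_i,v_s$, not necessarily monotone, and numbers $\delta,\beta\in(0,\infty)$ such that a.s.

$$\liminf_{r\to0}\frac{X^*_{v_i(r)}}{r^{1/\eta}}=\begin{cases}0,&\eta>\delta,\\ \infty,&\eta<\delta,\end{cases}\qquad \limsup_{r\to0}\frac{X^*_{v_s(r)}}{r^{1/\eta}}=\begin{cases}0,&\eta>\beta,\\ \infty,&\eta<\beta.\end{cases}\tag{1.3}$$

The answer is no, even for processes that leave $0$ immediately. The gamma process has no $v_s$, and some subordinators have neither function. For Lévy processes we give a necessary and sufficient condition for each half of (1.3).

The lower limit is the main part of the paper. The closest earlier results concern real processes with stationary increments. Wee [16] and Aurzada, Döring and Savov [2] proved Chung-type laws for particular norming functions under balance or regularity conditions. Einmahl and Mason [7] and Kesten [9] studied norming sequences for recentered random walks, and our criterion for $v_i$ is an analogue of Kesten's theorem. Our small ball estimate builds on the truncation and Esscher transform of Aurzada and Dereich [1]. It holds without stationarity, in any dimension, and has the same exponent in its upper and lower bounds. The capacity lemma is the argument of Benjamini, Pemantle and Peres [4].

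For the upper limit, Kühn [12] has integral tests for Lévy and Lévy-type processes under sector and regularity conditions. Our series test is a continuous-time counterpart of the criteria of Nagaev [14] and Martikainen [13] for the strong law, and its proof uses classical methods.

We do not find the exact values of the limits in (1.2). The lower one is not known in closed form even for general stable processes; see [2]. Nor do we treat $t\to\infty$, or processes of which only the coordinates are additive, both of which are considered in [17].

Section 2 proves the small ball estimate. Sections 3 and 4 give the two tests, Section 5 deduces (1.2) and the indices, and Section 6 deals with (1.3).

*Some terminology.* A *gauge* is a nondecreasing function $f:(0,1]\to(0,\infty)$ with $f(0+)=0$. Constants $c_1,c_2,\dots$ are positive and depend only on $d$. We put $\inf\varnothing=\infty$. The *zero–one law* is the triviality of $\bigcap_{t>0}\sigma(X_s,s\le t)$. For the Lévy–Itô decomposition and changes of measure we refer to [8].

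**2. Characteristics and small balls.** Let $B_t$ be the drift term of $X$ for truncation at $1$, let $Q_t$ be its Gaussian covariance, and put $C_t=\operatorname{tr}Q_t$. Let $\nu(ds,dx)$ be the intensity of its jumps and $\nu_t=\nu([0,t]\times\cdot)$. Write $[X]_t=C_t+\sum_{s\le t}|\Delta X_s|^2$.

Let $X^r$ be $X$ with the jumps of norm greater than $r$ removed. It is independent of those jumps, and its mean

$$b_t(r)=B_t+\int x\,(1_{|x|\le r}-1_{|x|\le1})\,\nu_t(dx)$$

is continuous in $t$. We use the Euclidean versions of the functions of [15, 17]:

$$G_t(r)=\nu_t(|x|>r),\qquad K_t(r)=\frac1{r^2}\Big(C_t+\int_{|x|\le r}|x|^2\nu_t(dx)\Big),\qquad M_t^*(r)=\frac1r\max_{s\le t}|b_s(r)|,$$

and $y_t(r)=G_t(r)+K_t(r)+M_t^*(r)$. They satisfy

$$P(X_t^*>2r)\le y_t(r),\qquad P(X_t^{r*}>\lambda r)\le2d\exp\{K_t(r)+M_t^*(r)-\lambda/\sqrt d\}.\tag{2.1}$$

The first bound is trivial if $M_t^*(r)>1$ and otherwise follows from Kolmogorov's inequality for $X^r-b(r)$. For the second, each coordinate $Z$ of $(X_t^r-b_t(r))/r$ has $\log Ee^{\pm Z}\le K_t(r)$, and Doob's inequality applies.

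For a step function $\theta=\sum_{i=1}^k\theta_i1_{(s_{i-1},s_i]}$, where $0=s_0<\dots<s_k=t$ and $\theta_i\in\mathbb R^d$, put $\theta_{k+1}=0$ and $\|\theta\|=\sum_i|\theta_i-\theta_{i+1}|$. Then $\sup|\theta|\le\|\theta\|$. For any path $g$ starting at $0$,

$$\int_0^t\theta\cdot dg=\sum_i(\theta_i-\theta_{i+1})\cdot g_{s_i},\qquad\Big|\int_0^t\theta\cdot dg\Big|\le\|\theta\|\,g_t^*.\tag{2.2}$$

Define

$$\begin{aligned}L_t(r,\theta)&=-\log E\exp\Big\{\int_0^t\theta\cdot dX^r-r^{-2}[X^r]_t\Big\}\\&=\frac{C_t}{r^2}-\int_0^t\theta\cdot db(r)-\frac12\int_0^t\theta\cdot dQ\,\theta-\int_{[0,t]\times\{|x|\le r\}}\big(e^{\theta_s\cdot x-|x|^2/r^2}-1-\theta_s\cdot x\big)\,d\nu\end{aligned}$$

and

$$\Lambda_t(r)=\sup_\theta\{L_t(r,\theta)-r\|\theta\|\},\qquad D_t(r)=1+K_t(r)+M_t^*(r)+\Lambda_t(r).$$

Since $L_t(r,0)\ge0$, we have $\Lambda_t(r)\in[0,\infty]$. If $X$ is symmetric, then $L$ is concave and even in $\theta$, so that

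$$\Lambda_t(r)=r^{-2}C_t+\int_{|x|\le r}(1-e^{-|x|^2/r^2})\,\nu_t(dx).$$

We need the theorem of Bárány and Grinberg [3]: for any $v_1,\dots,v_N$ in the unit ball of $\mathbb R^d$, there are signs $\varepsilon_i$ such that $|\sum_{i\le k}\varepsilon_iv_i|\le2d$ for all $k$.

LEMMA 2.1. *Let $S$ be an rcll process with $S_0=0$ and independent symmetric increments, possibly with fixed jump times. Suppose its jumps have norm at most $\rho$ and $V=E|S_t|^2<\infty$. Then*

$$P(S_t^*\le(4d+2)\rho)\ge e^{-3V/\rho^2}.$$

PROOF. Take $\rho=1$. If $V\le1$, Kolmogorov's inequality gives $P(S_t^*\le2)\ge1-V/4\ge e^{-V}$.

Let $V>1$. The function $E|S_s|^2$ is right-continuous with jumps at most $1$. So $(0,t]$ splits into $N\le V+1\le2V$ intervals, each carrying variance at most $2$. With probability at least $2^{-N}$, on every interval the process stays within distance $2$ of its value at the left endpoint.

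On this event, by [3], we can reverse the sign of the increments on some of the intervals so that the new path has norm at most $4d$ at all endpoints. It then has norm at most $4d+2$ throughout. Each of the $2^N$ reversals preserves the law of $S$. Hence $P(S_t^*\le4d+2)\ge4^{-N}\ge e^{-3V}$. $\square$

LEMMA 2.2. *Let $Y$ be a centered additive process with jumps of norm at most $1$, and let $R=180d$. Then*

$$E[e^{[Y]_t};Y_t^*\le R]\ge\exp\{E|Y_t|^2/4\}.$$

PROOF. Put $Y^0=Y$. Given $Y^k$, take an independent copy $Y'$ and put

$$Y^{k+1}=(Y^k+Y')/2,\qquad S=(Y^k-Y')/2.$$

Then $Y^k$ is a centered additive process with jumps at most $2^{-k}$ and $E|Y^k_t|^2=2^{-k}E|Y_t|^2$. The two copies have no common jumps, so $[Y^k]+[Y']=4[Y^{k+1}]$.

Given $Y^{k+1}$, the process $S$ is the sum of an independent copy of the Gaussian part of $Y^{k+1}$ and the jumps of $Y^{k+1}$ with independent fair signs. Its conditional variance at time $t$ is $[Y^{k+1}]_t$. Let $a_k=\frac14(3/2)^k$ and $\rho_k=(6/a_k)^{1/2}\ge2^{-k}$. By Lemma 2.1,

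$$P(S_t^*\le(4d+2)\rho_k\mid Y^{k+1})\ge\exp\{-a_k[Y^{k+1}]_t/2\}.$$

The event $A=\{S_t^*\le(4d+2)\rho_k,\ (Y^{k+1})_t^*\le x\}$ is symmetric in $Y^k$ and $Y'$. By the inequality of arithmetic and geometric means, $E[e^{a_k[Y^k]_t};A]\ge E[e^{2a_k[Y^{k+1}]_t};A]$. Therefore

$$E\big[e^{a_k[Y^k]_t};(Y^k)_t^*\le x+(4d+2)\rho_k\big]\ge E\big[e^{a_{k+1}[Y^{k+1}]_t};(Y^{k+1})_t^*\le x\big].$$

Now $\sum\rho_k<27$ and $P((Y^k)_t^*\le1)\to1$. Iteration gives $E[e^{[Y]_t/4};Y_t^*\le R]\ge1$. By the Cauchy–Schwarz inequality,

$$1\le E[e^{[Y]_t};Y_t^*\le R]\;Ee^{-[Y]_t/2}.$$

Finally, $Ee^{-[Y]_t/2}\le\exp\{-E|Y_t|^2/4\}$, because $1-e^{-z}\ge z/2$ on $[0,1]$. $\square$

LEMMA 2.3. *Every additive process $Y$ satisfies $E[e^{[Y]_t};Y_t^*\le1/7]\le\sqrt2$.*

PROOF. On this event there is no jump larger than $2/7$, so we may remove all such jumps. Let $W$ be the difference of two independent copies of the resulting process. It is a martingale with jumps at most $2/7$. The square of the expectation to be bounded is at most $E[e^{[W]_t};W_t^*\le2/7]$.

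Stop $W$ at time $t$, or earlier if its norm exceeds $2/7$. The stopped martingale is bounded by $4/7$. Its quadratic variation $A$ therefore satisfies $E[A_\infty-A_{\tau-}\mid\mathcal F_\tau]\le16/49+4/49$ for all stopping times $\tau$.

The energy inequality [6, Chapter VI] states that such a bound, with constant $c$, implies $EA_\infty^k\le k!\,c^k$ for an adapted increasing process. Hence $Ee^{A_\infty}\le(1-20/49)^{-1}<2$. $\square$

THEOREM 2.4. *For all $t,r>0$,*

$$P(X_t^{r*}\le r/7)\le\sqrt2\,e^{-\Lambda_t(r)}.\tag{2.3}$$

*If $\Lambda_t(r)<\infty$, then*

$$P(X_t^{r*}\le400d\,r)\ge\max\{1,c_1D_t(r)\}\,e^{-\Lambda_t(r)}.\tag{2.4}$$

PROOF. By scaling take $r=1$. Put $Y=X^1$ and drop $t,r$ from the notation. Let $P_\theta$ have density $\exp\{\int\theta\cdot dY-[Y]_t+L(\theta)\}$. Under $P_\theta$, the process $Y$ is additive on $[0,t]$. Its Gaussian covariance is $Q$, its jump intensity is $e^{\theta_s\cdot x-|x|^2}\nu(ds,dx)$ on $|x|\le1$, and its mean is

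$$m_s=b_s+\int_0^sdQ\,\theta+\int_{[0,s]\times\{|x|\le1\}}x\,(e^{\theta\cdot x-|x|^2}-1)\,d\nu.$$

For any event $A$,

$$P(A)=e^{-L(\theta)}E_\theta\big[e^{-\int\theta\cdot dY+[Y]_t};A\big].\tag{2.5}$$

By (2.2) and Lemma 2.3, $P(Y_t^*\le1/7)\le\sqrt2\,e^{-L(\theta)+\|\theta\|}$. Optimizing over $\theta$ gives (2.3).

For (2.4), write $w=\|\theta\|$. Since $|e^{\theta\cdot x-|x|^2}-1|\le(1+w)e^w|x|$ for $|x|\le1$,

$$|(m-b)_s-(m-b)_{s'}|\le e^{2w}|K_s-K_{s'}|.\tag{2.6}$$

Put $\rho=R+5$, fix a partition $(s_i)$, and maximize $L(\theta)-\rho\|\theta\|$ over the step functions on it. This function is continuous, nonnegative at $0$, and at most $\Lambda-(\rho-1)\|\theta\|$. So a maximizer $\theta$ exists, and $w\le\Lambda$.

In the variables $\alpha_i=\theta_i-\theta_{i+1}$ we have $\nabla_{\alpha_i}L=-m_{s_i}$. Optimality therefore gives $|m_{s_i}|\le\rho$ and $\alpha_i\cdot m_{s_i}=-\rho|\alpha_i|$. Thus $\int\theta\cdot dm=-\rho w$. The bound $w\le\Lambda$ does not depend on the partition. By (2.6), a sufficiently fine partition therefore gives $m_t^*\le\rho+1$.

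On the event $(Y-m)_t^*\le R$ we have $Y_t^*\le2R+6\le400d$ and $-\int\theta\cdot dY\ge5w$. Let $q=P(Y_t^*\le400d)$ and $\widetilde K=E_\theta|Y_t-m_t|^2$, so that $\widetilde K\ge e^{-w-1}K$. By (2.5) and Lemma 2.2,

$$q\ge\exp\{-L(\theta)+5w+\widetilde K/4\}.$$

As $L(\theta)\le\Lambda+w$, it follows that

$$qe^\Lambda\ge e^{4w}(1+\widetilde K/4)\ge1.\tag{2.7}$$

It remains to bound $D$ by a multiple of $qe^\Lambda$. Put $z=1+K+M^*$. By (2.6),

$$z\le\rho+2+2e^{2w}K\le c_2e^{3w}(1+\widetilde K/4).$$

By Jensen's inequality, $\log(1/q)\le L(\theta)\le K+wM^*\le e^wz$. So (2.7) gives $z+\log(1/q)\le2c_2qe^\Lambda$. Also $\Lambda=\log(1/q)+\log(qe^\Lambda)\le\log(1/q)+qe^\Lambda$. Hence $D\le(2c_2+1)qe^\Lambda$. $\square$

Taking the large jumps into account, we obtain

$$2^{-1/2}P(X_t^*\le r/7)\le e^{-G_t(r)-\Lambda_t(r)}\le P(X_t^*\le400d\,r).$$

Since (2.4) implies $e^{-\Lambda}\le1/(c_1D)$, we also recover a bound of the type in [17, Lemma 2.1]:

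$$P(X_t^*\le r/7)\le c_3/y_t(r).\tag{2.8}$$

**3. The capacity method.** For a gauge $f$ put

$$r_n=2^{-n},\qquad t_n=\sup\{t\le1:f(t)\le r_n\}.$$

Then $t_n\downarrow0$, and $r_{n+1}<f(t)\le r_n$ implies $t_{n+1}\le t\le t_n$. Moreover, $f\le r_n$ to the left of $t_n$, $f>r_n$ to its right, and $X$ is a.s. continuous at every $t_n$. Consequently, a.s.,

$$\begin{aligned}\tfrac12\liminf_n\frac{X^*_{t_n}}{r_n}&\le\liminf_{t\to0}\frac{X_t^*}{f(t)}\le\liminf_n\frac{X^*_{t_n}}{r_n},\\ \limsup_n\frac{X^*_{t_n}}{r_n}&\le\limsup_{t\to0}\frac{X_t^*}{f(t)}\le2\limsup_n\frac{X^*_{t_n}}{r_n}.\end{aligned}\tag{3.1}$$

Given radii $x_n\downarrow0$ and weights $a_n\in[0,1]$, define the kernel

$$k(m,n)=\exp G_{t_{m\vee n}}(x_{m\wedge n})\quad(m\ne n),\qquad k(n,n)=a_n^{-1}\exp G_{t_n}(x_n).$$

Its *asymptotic capacity* is

$$\lim_{N\to\infty}\Big[\inf_\mu\sum_{m,n}k(m,n)\mu(m)\mu(n)\Big]^{-1},$$

where $\mu$ runs over the finitely supported probability measures on $\{n\ge N:a_n>0\}$. We write $\operatorname{Cap}(f)$ for this number when $x_n=r_n$ and $a_n=e^{-\Lambda_{t_n}(r_n)}$.

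Let $E_n$ be the event that $X$ has no jump of norm greater than $x_n$ in $[0,t_n]$.

LEMMA 3.1. *The series $\sum a_n1_{E_n}$ diverges a.s. if the asymptotic capacity is positive, and converges a.s. otherwise.*

PROOF. We follow [4]. Take Bernoulli variables $\xi_n$ of mean $a_n$, independent of each other and of $X$, and put $A_n=E_n\cap\{\xi_n=1\}$. By the Borel–Cantelli lemmas given $X$, the series diverges a.s. exactly when $A_n$ occurs infinitely often. Divergence has probability $0$ or $1$.

Fix a finite set $F$ of indices with $a_n>0$. Let $p=P(\bigcup_FA_n)$, and let $e_F$ be the least energy $\sum k\mu\mu$ of a probability measure on $F$. It suffices to prove $1/e_F\le p\le2/e_F$.

We have $P(A_m\cap A_n)=P(A_m)P(A_n)k(m,n)$. The second moment method, applied to $\sum\mu(n)1_{A_n}/P(A_n)$, gives the lower bound.

For the upper bound, let $\sigma(m)$ be the probability that $m$ is the largest index in $F$ for which $A_m$ occurs. This event depends only on the jumps up to time $t_m$ and on $\xi_j$, $j\ge m$. Given it, $A_n$ has probability $P(A_n)k(m,n)$ for each $n\le m$. Thus $\sum_{m\ge n}\sigma(m)k(m,n)=1$ for $n\in F$. So $\sigma$ has mass $p$ and energy at most $2p$, which gives $e_F\le2/p$. $\square$

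THEOREM 3.2. *Let $X$ be any additive process and $f$ any gauge. Then a.s.*

$$\liminf_{t\to0}\frac{X_t^*}{f(t)}\ \begin{cases}\ge1/14,&\text{if }\operatorname{Cap}(f)=0,\\ \le402d,&\text{if }\operatorname{Cap}(f)>0.\end{cases}$$

PROOF. Write $\Lambda_n,D_n$ for the values at $(t_n,r_n)$. Let $Y^n_s=X^{r_n}_{s\wedge t_n}$, and let a star denote the supremum of the norm over all times. Let $\mathcal G_n$ be generated by the jumps of norm greater than $r_n$ and the increments after $t_n$. These $\sigma$-fields increase with $n$ and have the following properties:

- $Y^n$ is independent of $\mathcal G_n$;
- $E_n\in\mathcal G_n$, and $X=Y^n$ on $[0,t_n]$ when $E_n$ occurs;
- for $m>n$, $Y^n-Y^m$ is a function of $Y^n$ and is $\mathcal G_m$-measurable.

*Zero capacity.* By Lemma 3.1, $\Sigma_n=\sum_{j\le n}e^{-\Lambda_j}1_{E_j}$ is a.s. bounded. Let $A_n=\{X^*_{t_n}\le r_n/7\}$. By (2.3), $P(A_n\mid\mathcal G_n)\le\sqrt2\,e^{-\Lambda_n}1_{E_n}$. Hence

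$$E\sum_n1_{A_n}1_{\Sigma_n\le\ell}\le\sqrt2\,\ell$$

for every $\ell$. Only finitely many $A_n$ occur, and (3.1) applies.

*Positive capacity.* Now $\sum e^{-\Lambda_n}1_{E_n}=\infty$ a.s. Let $\mathcal N=\{n:\Lambda_n<\infty\}$, and for $n\in\mathcal N$ put $q_n=P(Y^{n*}\le400d\,r_n)$. By (2.4),

$$1\ge q_n\ge\max\{1,c_1D_n\}e^{-\Lambda_n}.\tag{3.2}$$

In particular $\sum_{\mathcal N}1/D_n=\infty$.

Fix a large constant $c_4\ge1$. For $n\in\mathcal N$, let $n^+$ be the least $m\in\mathcal N$ with $m>n$ and

$$2^{m-n}\ge c_4D_nD_m.$$

Such an $m$ exists, since otherwise $\sum1/D_m$ would converge. For $m=n^+$, (2.1) gives

$$P(Y^{m*}>r_n)\le2d\exp\{D_m-c_4D_nD_m/\sqrt d\}\le\tfrac12e^{-D_n}\le\tfrac12q_n,\tag{3.3}$$

provided $c_4$ is large enough. Define

$$H_n=E_n\cap\{(Y^n-Y^{n^+})^*\le(400d+1)r_n\}\in\mathcal G_{n^+}.$$

By (3.3), $P(H_n\mid\mathcal G_n)\ge\frac12q_n1_{E_n}$.

Fix $N$ and consider the $(\mathcal G_n)$-stopping time

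$$\tau=\inf\{n^+:n\in\mathcal N,\ n\ge N,\ H_n\text{ occurs}\}.$$

Let $F$ be the set of $n\in\mathcal N$ with $N\le n<\tau$ for which $H_n$ occurs. It is finite, because it is empty when $\tau=\infty$. If $n<m$ both belong to $F$, then $m<\tau\le n^+$, and so $2^{m-n}<c_4D_nD_m$.

If $F$ is nonempty, let $n_0$ minimize $D_n$ on $F$. Then $c_4D_m^2\ge2^{|m-n_0|}$ for all $m\in F$. Hence $\sum_F1/D_m\le6\sqrt{c_4}$ in all cases. Taking expectations and using $\{n<\tau\}\in\mathcal G_n$ and (3.2), we get

$$\frac{c_1}2\,E\sum_{N\le n<\tau}e^{-\Lambda_n}1_{E_n}\le6\sqrt{c_4}.$$

The full series diverges, so $\tau<\infty$ a.s.

On $\{\tau=m\}$, choose the least $n\ge N$ for which $n^+=m$ and $H_n$ occurs. This choice is $\mathcal G_m$-measurable, while $Y^m$ is independent of $\mathcal G_m$. By (3.3), $Y^{m*}\le r_n$ with conditional probability at least $1/2$. In that case $X^*_{t_n}\le(400d+2)r_n$.

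So for every $N$, this inequality holds for some $n\ge N$ with probability at least $1/2$. The zero–one law and (3.1) finish the proof. $\square$

If $G_{t_{n+1}}(r_n)$ is bounded, as it is for continuous processes, the kernel is bounded off the diagonal. Then $\operatorname{Cap}(f)>0$ if and only if $\sum e^{-G_{t_n}(r_n)-\Lambda_n}=\infty$.

In general the series cannot replace the capacity. For the gamma process, $P(X_t\le x)\asymp x^t$ for $t,x\le1$. Take $t_n=\sqrt{\log n}/n$. Then $\sum_nP(X_{t_n}\le cr_n)=\infty$ for every $c>0$. But the probability that one of these events occurs with $2^j\le n<2^{j+1}$ is at most $P(X_{t_{2^{j+1}}}\le cr_{2^j})=O(e^{-\sqrt j/4})$. So only finitely many occur.

**4. The exponential moment method.** Keep $t_n,r_n$ as above and put $I_n=(t_{n+1},t_n]$. Define

$$g_n=\nu(I_n\times\{|x|>r_n\}),\qquad \mu_n=\max_{t_{n+1}\le t\le t_n}|b_t(r_n)-b_{t_{n+1}}(r_n)|,$$

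$$\psi_n(\lambda)=\lambda\mu_n+\frac{\lambda^2}2(C_{t_n}-C_{t_{n+1}})+\int_{I_n\times\{|x|\le r_n\}}\sum_{i=1}^d(\cosh\lambda x_i-1)\,d\nu,$$

$$\Gamma_n=\sup_{\lambda\ge0}\{9d\lambda r_n-\psi_n(\lambda)\},\qquad U(f)=\sum_n(g_n+e^{-\Gamma_n}).$$

THEOREM 4.1. *Let $X$ be any additive process and $f$ any gauge. Then a.s.*

$$\limsup_{t\to0}\frac{X_t^*}{f(t)}\ \begin{cases}\le108d^{3/2},&\text{if }U(f)<\infty,\\ \ge1/2,&\text{if }U(f)=\infty.\end{cases}$$

PROOF. Let $W_s=X_s^{r_n}-X_{t_{n+1}}^{r_n}$ for $s\in I_n$, let $W^i$ be its coordinates, and put $w_n=\sup_{I_n}|W|$. The $w_n$ are independent. By the Lévy–Khintchine formula,

$$\psi_n(\lambda)=\lambda\mu_n+\frac12\sum_{i=1}^d\sum_\pm\log E\exp\{\pm\lambda W^i_{t_n}\}.\tag{4.1}$$

The double sum is unchanged if $W$ is centered, and then all its terms are nonnegative.

Suppose $U(f)<\infty$. By (4.1) and Doob's inequality, the probability that some coordinate of $W-EW$ exceeds $18d\,r_n$ in absolute value on $I_n$ is at most $2de^{-2\Gamma_n}$. For large $n$ we have $\Gamma_n>0$, and hence $\mu_n<9d\,r_n$. So a.s., for all large $n$, there is no jump larger than $r_n$ in $I_n$, and $w_n\le27d^{3/2}r_n$. Summing over the intervals gives $X^*_{t_n}\le54d^{3/2}r_n$ for large $n$. Apply (3.1).

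Conversely, suppose the upper limit, which is a.s. constant, is less than $1/2$. Then eventually there is no jump larger than $r_n$ in $I_n$, and $w_n\le r_n$. By the second Borel–Cantelli lemma, $\sum g_n<\infty$ and $\sum p_n<\infty$, where $p_n=P(w_n>r_n)+2^{-n}$.

From any fixed time in $I_n$, the process $W$ moves by more than $2r_n$ with probability at most $p_n$. At the first time it does so, it has moved by at most $3r_n$. The strong Markov property gives $P(w_n>3kr_n)\le p_n^k$.

For large $n$, choose $\lambda>0$ with $e^{3\lambda r_n}=1/(2p_n)$. Then

$$Ee^{\lambda w_n}\le\sum_{k\ge0}e^{3(k+1)\lambda r_n}p_n^k=1/p_n.$$

Jensen's inequality and (4.1) give $\psi_n(\lambda)\le2d\log(1/p_n)$. Hence $\Gamma_n\ge d\log(1/p_n)-3d\log2$. So $e^{-\Gamma_n}\le8^dp_n$, and $U(f)<\infty$. $\square$

**5. The indices.** For gauges $f$ and $u$ define

$$\underline c(f)=\inf\{c>0:\operatorname{Cap}(cf)>0\},\qquad\overline c(f)=\inf\{c>0:U(cf)<\infty\},$$

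$$\delta(u)=\inf\{\eta>0:\operatorname{Cap}(u^{1/\eta})>0\},\qquad\beta(u)=\inf\{\eta>0:U(u^{1/\eta})<\infty\}.$$

THEOREM 5.1. *Let $X$ be any additive process in $\mathbb R^d$. Then (1.2) holds for every gauge $f$. For every gauge $u$, (1.1) holds with $\delta_1=\delta_2=\delta(u)$ and $\beta_1=\beta_2=\beta(u)$.*

PROOF. Apply Theorems 3.2 and 4.1 to $cf$ and to $u^{1/\eta}$, and note that $u^{1/\eta'}=o(u^{1/\eta})$ when $\eta'<\eta$. $\square$

For the function $u$ of [17], these indices necessarily lie in Yang's intervals $[\delta_2,\delta_1]$ and $[\beta_1,\beta_2]$, so they are finite.

The indices can also be computed from $\nu$ and $y$ alone. For a gauge $f$, put $y_n=y_{t_n}(r_n)$ and $U_0(f)=\sum g_n+\sup y_n$. Let $\operatorname{Cap}_0(f)$ be the asymptotic capacity for $x_n=r_n$ and $a_n=1_{\{y_n\le n^2\}}$.

PROPOSITION 5.2. *The indices $\delta(u)$ and $\beta(u)$ are unchanged if $\operatorname{Cap}$ and $U$ are replaced by $\operatorname{Cap}_0$ and $U_0$.*

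PROOF. By (2.1), a.s. $X^{r_n*}_{t_n}\le2\sqrt d\,n^2r_n$ for all large $n$ with $y_n\le n^2$.

If $\operatorname{Cap}_0(f)>0$, then $E_n$ occurs for infinitely many such $n$, by Lemma 3.1. So $\liminf X_t^*/f(t)^a=0$ for every $a<1$. If $\operatorname{Cap}_0(f)=0$, then $E_n$ fails, and hence $X^*_{t_n}>r_n/2$, for all large $n$ with $y_n\le n^2$. By (2.8), $X^*_{t_n}>r_n/7$ for all the other large $n$. So $\liminf X_t^*/f(t)>0$.

If $U_0(f)<\infty$, then $E_n$ occurs for all large $n$, and $X_t^*/f(t)^a\to0$ for every $a<1$. Conversely, suppose $X_t^*/f(t)\to0$. Then $\sum g_n<\infty$ by Theorem 4.1, and $y_n$ is bounded by (2.8).

Take $f=u^{1/\eta}$ in these four implications. $\square$

**6. Problem (1.3).** We say that $v_i$, or $v_s$, *exists* if the corresponding half of (1.3) holds for some function and some index in $(0,\infty)$. When $v(r)\to0$, the zero–one law provides critical exponents, and the only question is whether they are finite and positive.

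PROPOSITION 6.1. *Let $X$ be additive. Suppose there are $(s_k,x_k)\to(0,0)$ with $y_{s_k}(x_k)\to0$ and $y_{s_k}(x_k^2)\to\infty$. Then both $v_i$ and $v_s$ exist.*

PROOF. By (2.1) and (2.8), after passing to a subsequence with $x_k$ strictly decreasing, we have a.s. $x_k^2/7<X^*_{s_k}\le2x_k$ for large $k$. Put $v_i=s_k$ on $(x_{k+1},x_k]$ and $v_s=s_k$ on $[x_k,x_{k-1})$. Both critical exponents lie in $[1/2,1]$. $\square$

Now let $X$ be a Lévy process, and put $h=y_1$ and $G=G_1$, so that $y_t=th$. We exclude compound Poisson processes, including the zero process. They stay at $0$ for a positive time and trivially fail (1.3). Define

$$\rho_j=\sup\Big\{\log\frac{G(r^2)}{G(r)}:0<r<1,\ 2^j\le G(r)<2^{j+1}\Big\},$$

with the conventions $\sup\varnothing=0$ and $e^{-A/0}=0$.

THEOREM 6.2. *Let $X$ be a Lévy process in $\mathbb R^d$ that is not compound Poisson.*

(i) *If $\limsup_{r\to0}h(r^2)/h(r)=\infty$, then $v_i$ and $v_s$ exist.*

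(ii) *Otherwise $v_s$ does not exist, and $v_i$ exists if and only if*

$$\sum_{j\ge1}e^{-A/\rho_j}=\infty\qquad\text{for every }A>0.\tag{6.1}$$

PROOF. For (i), choose $x_k\to0$ with $h(x_k^2)/h(x_k)\to\infty$, and put $s_k=(h(x_k)h(x_k^2))^{-1/2}$. By (2.1), $h$ is bounded below near $0$. So $s_k\to0$, and Proposition 6.1 applies.

Assume from now on that $h(r^2)=O(h(r))$.

*Reduction to the largest jump.* Iteration gives $h(r)=O(\log^p(1/r))$ for some $p$. The bounds $C_1\le r^2h(r)$, $G\le h$ and $|b_1(r)|\le rh(r)$ show in turn that there is no Gaussian part, that $\int_{|x|\le1}|x|^{1/2}\nu_1(dx)<\infty$, and that $X$ is the sum of its jumps. In particular $G(0+)=\infty$. Moreover,

$$h(r)\le G(r)+\frac2r\int_{|x|\le r}|x|\,\nu_1(dx)\le2G(r^2)+o(1).\tag{6.2}$$

Hence $G(r^2)\le h(r^2)=O(h(r^{1/2}))=O(G(r))$, and $(\rho_j)$ is bounded.

Let $J_t=\max_{s\le t}|\Delta X_s|$, which is positive for $t>0$. Since $\sum_{s\le t}|\Delta X_s|^{1/2}\to0$, a.s.

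$$J_t/2\le X_t^*\le J_t^{1/2}\qquad\text{for small }t.\tag{6.3}$$

*Nonexistence of $v_s$.* Suppose $v=v_s$ exists. Then $v(r)\to0$. By (6.3) there are $0<a<b$ such that a.s. $J_{v(r)}\le r^a$ for all small $r$, and $J_{v(r)}>r^b$ for arbitrarily small $r$.

Near $0$, the function $f(t)=\inf\{r:v(r)\ge t\}$ is a gauge. We have $J_t\le f(t)^a$ for all small $t$, and $J_t>f(t)^b$ for arbitrarily small $t$. Counting the jumps above these two curves gives

$$\int_0G(f(t)^a)\,dt<\infty=\int_0G(f(t)^b)\,dt.$$

This contradicts $G(r^2)=O(G(r))$.

*Necessity of (6.1).* Suppose the series converges for some $A$. We claim the following for every gauge $f$: if a.s. $J_t\le f(t)$ for arbitrarily small $t$, then the same holds for $f^{3/2}$.

Put $x_n=2r_n$. The hypothesis implies that $E_n=\{J_{t_n}\le x_n\}$ occurs infinitely often. Define $j=j(n)$ by $2^j\le G(x_n)<2^{j+1}$, and call $n$ *late* if $t_n2^j\rho_j>A$.

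For a fixed $j$, each of the finitely many late events implies that there is no jump larger than $x$ before time $A/(2^j\rho_j)$, where $x$ is the largest of their radii. Their union therefore has probability at most $e^{-A/\rho_j}$. So only finitely many late events occur.

By Lemma 3.1, the asymptotic capacity is positive when $a_n$ is the indicator that $n$ is not late. For such $n$ and for $m\ge n$,

$$t_m\big(G(x_n^2)-G(x_n)\big)\le t_n2^{j+1}(e^{\rho_j}-1)=O(1),$$

since $(\rho_j)$ is bounded. Replacing $x_n$ by $x_n^2$ thus changes the kernel by a bounded factor. By Lemma 3.1 again, $J_{t_n}\le4r_n^2$ infinitely often. Times slightly to the right of these $t_n$ prove the claim.

Now suppose $v=v_i$ exists. By (6.3) there are $0<a<b$ such that a.s. $J_{v(r)}\ge r^b$ for all small $r$, and $J_{v(r)}\le r^a$ for arbitrarily small $r$. Choose $r_0$ so that the first inequality holds on $(0,r_0]$ for one such sample path, and put

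$$f(t)=\sup\{r\le r_0:v(r)\le t\}.$$

That path shows that $f(0+)=0$. The second inequality forces $v(r)\to0$ along a sequence $r\to0$, so $f>0$. Thus $f$ is a gauge. A.s., $J_t\ge f(t)^b$ for all small $t$, and $J_t\le f(t)^a$ for arbitrarily small $t$. Repeated use of the claim gives a contradiction.

*Sufficiency of (6.1).* Discard the indices with $\rho_j<1/j$, which does not affect (6.1). Split the others into consecutive finite blocks so that $\sum e^{-k/\rho_j}\in[1,2]$ over the $k$th block. On that block put $\lambda_j=k/\rho_j\le j^2$.

Choose $x_j$ with $2^j\le G(x_j)<2^{j+1}$ and $G(x_j^2)\ge(1+\rho_j/2)G(x_j)$. Put $s_j=\lambda_j/G(x_j)$, so that $s_j\to0$. Then

$$\sum_jP(J_{s_j}\le x_j^2)\le\sum_k2e^{-k/2}<\infty.$$

The events $F_j=\{J_{s_j}\le x_j\}$ have probabilities $e^{-\lambda_j}$, whose sum diverges. We bound their correlations as in the theory of lower functions for partial maxima (compare [10]). For $j\ge i+2$,

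$$P(F_i\cap F_j)\le P(F_i)\exp\{-\lambda_j+2^{i-j+1}\lambda_j\}\le eP(F_i)P(F_j)+P(F_i)\exp\{-2^{j-i-2}\}.$$

The first term covers the case $\lambda_j\le2^{j-i-1}$, and the second covers the opposite case. The Kochen–Stone inequality [11] states that, when $\sum P(F_j)=\infty$,

$$P(F_j\text{ i.o.})\ge\limsup_N\frac{\big(\sum_{j\le N}P(F_j)\big)^2}{\sum_{i,j\le N}P(F_i\cap F_j)}.$$

The right side is positive, so $F_j$ occurs infinitely often a.s., by the zero–one law.

Put $v_i=s_j$ on $(x_{j'},x_j]$, where $j'$ is the next retained index. By (6.3), the critical exponent lies in $[1/2,2]$. $\square$

The gamma process has $G(r)=\log(1/r)+O(1)$. By (6.2) it falls under (ii), with $\rho_j\to\log2$. So it has a $v_i$ but no $v_s$. A driftless subordinator with $G(r)=\log\log(1/r)$ near $0$ also falls under (ii), with $\rho_j=O(2^{-j})$. It has neither function.

For a general additive process, Proposition 5.2 computes both indices for each gauge, and Proposition 6.1 gives a sufficient condition for (1.3). We have not found a necessary and sufficient condition as explicit as Theorem 6.2.

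## REFERENCES

[1] AURZADA, F. and DEREICH, S. (2009). Small deviations of general Lévy processes. *Ann. Probab.* **37** 2066–2092.

[2] AURZADA, F., DÖRING, L. and SAVOV, M. (2013). Small time Chung-type LIL for Lévy processes. *Bernoulli* **19** 115–136.

[3] BÁRÁNY, I. and GRINBERG, V. S. (1981). On some combinatorial questions in finite-dimensional spaces. *Linear Algebra Appl.* **41** 1–9.

[4] BENJAMINI, I., PEMANTLE, R. and PERES, Y. (1995). Martin capacity for Markov chains. *Ann. Probab.* **23** 1332–1346.

[5] BLUMENTHAL, R. M. and GETOOR, R. K. (1961). Sample functions of stochastic processes with stationary independent increments. *J. Math. Mech.* **10** 493–516.

[6] DELLACHERIE, C. and MEYER, P.-A. (1982). *Probabilities and Potential B*. North-Holland, Amsterdam.

[7] EINMAHL, U. and MASON, D. M. (1994). A universal Chung-type law of the iterated logarithm. *Ann. Probab.* **22** 1803–1825.

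[8] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[9] KESTEN, H. (1997). A universal form of the Chung-type law of the iterated logarithm. *Ann. Probab.* **25** 1588–1620.

[10] KLASS, M. J. (1985). The Robbins–Siegmund series criterion for partial maxima. *Ann. Probab.* **13** 1369–1370.

[11] KOCHEN, S. and STONE, C. (1964). A note on the Borel–Cantelli lemma. *Illinois J. Math.* **8** 248–251.

[12] KÜHN, F. (2021). Upper functions for sample paths of Lévy(-type) processes. arXiv:2102.06541.

[13] MARTIKAINEN, A. I. (1980). On necessary and sufficient conditions for the strong law of large numbers. *Theory Probab. Appl.* **24** 813–820.

[14] NAGAEV, S. V. (1973). On necessary and sufficient conditions for the strong law of large numbers. *Theory Probab. Appl.* **17** 573–581.

[15] PRUITT, W. E. (1981). The growth of random walks and Lévy processes. *Ann. Probab.* **9** 948–956.

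[16] WEE, I.-S. (1988). Lower functions for processes with stationary independent increments. *Probab. Theory Related Fields* **77** 551–566.

[17] YANG, M. (2007). The growth of additive processes. *Ann. Probab.* **35** 773–805.
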